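\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}\newcommand{\hcf}{\mathrm{hcf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Rado's Theorem for Systems of Diagonal Quadrics\\ Below the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theorems of Rado, Szemer\'edi and Frankl--Graham--R\"odl survive squaring the unknowns, for a large class of linear systems of arbitrary complexity. The only hypothesis is that each non-trivial combination of the equations involves at least five variables whose columns are parallel to some other column. This allows $d$ quadrics in $2d+4$ variables, where earlier work required $4d+1$. We obtain monochromatic solutions in the order of magnitude predicted by the Hardy--Littlewood heuristic. The proof combines restriction estimates with higher order Fourier analysis.
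\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rado's theorem \cite{Rado} identifies the linear systems which have monochromatic solutions, and Szemer\'edi's theorem identifies those which can be solved in every dense set. Frankl, Graham and R\"odl \cite{FGR} proved that in both cases one finds a positive proportion of all solutions. Much less is known when the unknowns are squared. The general results in the literature rest on the circle method, which needs more than $4d$ variables to handle $d$ diagonal quadrics. This is the square-root barrier. Yet solutions should be plentiful as soon as there are more than $2d$ variables. We prove Ramsey theorems for a class of systems extending almost to the bottom of this range. One example is a version of Folkman's theorem for sums of two squares.

\begin{theorem}\label{folkman}
Let $k\geq 2$ and let $N$ be large in terms of $k$ and $r$. In any $r$-colouring of $[N]$, some colour class contains $\gg_{k,r}N^{2k}$ tuples of distinct integers $(x_I,y_I)_{\emptyset\ne I\subset[k]}$ satisfying
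\[
x_I^2+y_I^2=\sum_{i\in I}\bigl(x_{\{i\}}^2+y_{\{i\}}^2\bigr)\qquad(\emptyset\neq I\subset[k]).
\]
\end{theorem}

There are $2^k-k-1$ equations here, in only $2^{k+1}-2$ variables. In general, let $M$ be a $d\times s$ integer matrix and consider the system
\begin{equation}\label{system}
M(x_1^2,\dots,x_s^2)^{T}=0.
\end{equation}

\begin{definition}[Columns condition]
The matrix $M$ satisfies the \emph{columns condition} if its columns can be partitioned into non-empty sets $I_1,\dots,I_l$ so that the sum of the columns in each $I_j$ lies in the rational span of the columns in the earlier sets. In particular, the columns in $I_1$ sum to zero.
\end{definition}

Rado proved that this condition characterises the linear systems with a monochromatic solution in every finite colouring of $\N$. It is therefore necessary for \eqref{system} to be partition regular.

\begin{definition}[Repeated columns]
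Sort the non-zero columns of $M$ into classes of parallel vectors. A column is \emph{repeated} if its class has at least two members, and a class with exactly two members is a \emph{pair}. We impose the following hypothesis.
\begin{enumerate}
\item[(H)] Every non-trivial linear combination of the rows of $M$ has at least five non-zero entries in repeated columns.
\end{enumerate}
A solution to \eqref{system} is \emph{degenerate} if two of its entries coincide, or if the contributions from the two columns of some pair cancel.
\end{definition}

For a single equation with non-zero coefficients, (H) says that $s\geq5$. For another example, take pairwise non-proportional linear forms $L_1,\dots,L_R$ and non-zero integers $a_j,b_j$, and eliminate $u$ from
\begin{equation}\label{bundle}
a_jx_j^2+b_jy_j^2=L_j(u)\qquad(1\leq j\leq R).
\end{equation}
The resulting system satisfies (H). When $u$ has two coordinates it has $s=2d+4$.

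\begin{theorem}[Colouring theorem]\label{colour}
Suppose that $M$ satisfies \textup{(H)} and the columns condition. If $N$ is large in terms of $M$ and $r$, then in any $r$-colouring of $[N]$ some colour class contains $\gg_{M,r}N^{s-2d}$ non-degenerate solutions to \eqref{system}.
\end{theorem}

\begin{corollary}[Rado's criterion]
Under \textup{(H)}, the system \eqref{system} is partition regular if and only if $M$ satisfies the columns condition.
\end{corollary}

Theorem \ref{folkman} is the special case in which $M$ is obtained by doubling each column of Folkman's system. Our method also gives the analogue of Szemer\'edi's theorem.

\begin{theorem}[Density theorem]\label{density}
Suppose that $M$ satisfies \textup{(H)} and that its columns sum to zero. If $N$ is large in terms of $M$ and $\delta$, then any $A\subset[N]$ with $|A|\geq\delta N$ contains $\gg_{M,\delta}N^{s-2d}$ non-degenerate solutions to \eqref{system}.
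\end{theorem}

The condition on the sum is necessary, as one sees from the integers congruent to $1$ modulo a large prime. The exponent in both theorems is best possible.

\begin{proposition}
Under \textup{(H)}, the system \eqref{system} has $O_{M,\eps}(N^{s-2d+\eps})$ non-degenerate solutions in $[N]^s$.
\end{proposition}

\begin{proof}
Fix the variables whose columns are not repeated. If the repeated columns form $R$ classes, then the contributions of these classes can be chosen in $O(N^{2(R-d)})$ ways. By the divisor bound, a class of size $s_j$ makes a given contribution in $O(N^{s_j-2+\eps})$ ways, unless it is a pair contributing zero.
\end{proof}

For one equation, density regularity is due to Browning and Prendiville \cite{BP} and partition regularity to Chow, Lindqvist and Prendiville \cite{CLP}. The case $d=1$ of Theorem \ref{colour} is a theorem of Prendiville \cite[Theorem 1.5]{P}, whose paper is our starting point. Chapman \cite{Chapman} proved partition and density regularity for systems in which any $l$ independent combinations of the rows together involve at least $4l+1$ variables. His hypothesis requires no repeated columns, but it forces $s\geq4d+1$.

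Without any colouring, solutions to \eqref{bundle} were counted by Matthiesen \cite{M1,M2} when the binary forms are irreducible. This underlies the work of Browning, Matthiesen and Skorobogatov \cite{BMS} on rational points of conic bundles. We have to allow arbitrary weights on the variables, as well as reducible forms such as $x^2-y^2$.

\subsection{What is not proved}
Our results do not cover equations in three or four variables, nor generic systems with $s\leq4d$. Some hypothesis such as (H) is needed, since no four distinct squares are in arithmetic progression. Moreover, it was recently shown in \cite{Means} that Theorem \ref{density} fails for $x^2+y^2=2z^2$. For progress on colouring problems in three variables, see \cite{FKM,Leng2}.

\subsection{Organisation of this paper}
After an informal outline in \S\ref{sketch}, we introduce majorants for the squares in \S\ref{majorants}. Their correlation with nilsequences is studied in \S\ref{nil}. In \S\ref{pseudo} we prove that the convolution of two majorants is a pseudorandom measure. This leads to a counting lemma in \S\ref{counting}, from which the main theorems are deduced in \S\ref{deduction}.

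\subsection{Notation}
We write $[X]=\{1,\dots,\lfloor X\rfloor\}$, $e(\alpha)=e^{2\pi i\alpha}$ and $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$. Implied constants may depend on $M$ and on the linear forms under discussion. Throughout, $w$ is a large integer,
\[
W:=\prod_{p\leq w}p^{w},
\]
and $X$ is an integer which is sufficiently large in terms of $w$ and all other fixed parameters. Implied constants do not depend on $w$ unless this is indicated.

Let $B=O(1)$ be a large constant and put $I=[-BX,BX]\cap\Z$. For $h$ supported on $I$ and $k\geq2$ we set
\[
\|h\|_{(p)}^p=\frac1X\sum_n|h(n)|^p,\qquad
\|h\|_{U^k}^{2^k}=\frac1{X^{k+1}}\sum_{n\in\Z,\ t\in\Z^k}\ \prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}h(n+\omega\cdot t),
\]
where $\mathcal C$ is complex conjugation. By H\"older's inequality, $\|h\|_{U^k}\ll\|h\|_{(2^k)}$. A system of integral affine forms has \emph{finite complexity} if the linear parts are non-zero and pairwise non-proportional.

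\section{An outline of the argument}\label{sketch}

The transference strategy of \cite{BP,CLP,P} replaces a weighted set of squares $f$ by a bounded function $g$ with almost the same Fourier transform. For a system of high complexity, Fourier information about a single variable is normally of no use. However, two parallel columns enter the count only through a convolution $f_1*f_2$. We show that this convolution is close to $g_1*g_2$ in \emph{every} Gowers norm.

The difficulty is that $f_1*f_2$ is unbounded, even in mean square. We therefore first prove that the convolution $\rho$ of the underlying majorants is pseudorandom. Its moments grow only like powers of $\log X$. This is a loss which the quasipolynomial inverse theorem of Leng, Sah and Sawhney can absorb, so we are able to compare $\rho$ with its truncated singular series. Once $\rho$ is known to be pseudorandom, it suffices to test $f_1*f_2-g_1*g_2$ against nilsequences of bounded complexity. Cauchy--Schwarz then shows that only their linear phases matter.

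A separate issue is that the squares are well distributed only after passing to a residue class modulo $W$, and different variables require different classes. We use Deuber's theorem to construct a family of residue classes which is Ramsey for $M$, and whose size does not depend on $W$. This reduces the colouring problem to the linear theorem of Frankl, Graham and R\"odl in one step. It takes the place of the induction on colours in \cite{CLP,Chapman} and the cleaving argument in \cite{P}.

\section{Majorants and dense models}\label{majorants}

\begin{definition}[Square majorant]
Let $V$ be a divisor of $W$ which is a multiple of $2\prod_{p\leq w}p$, and let $\xi\in[V]$ be coprime to $V$. Put $P(t)=\frac12Vt^2+\xi t$. The associated \emph{square majorant} is given by $\nu(n)=Vt+\xi$ if $n=P(t)\in[X]$ with $t\in\N$, and $\nu(n)=0$ otherwise.
\end{definition}

Since $P(t)-P(t')=(t-t')(\frac12V(t+t')+\xi)$, the polynomial $P$ permutes the residues modulo any integer with no prime factor exceeding $w$.

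\begin{definition}[Pair majorant]\label{pairdef}
Let $a_1,a_2$ be coprime non-zero integers with $|a_1|+|a_2|\leq B$, and let $\nu_1,\nu_2$ be square majorants with parameters $V_i,\xi_i$. Put
\[
m(n)=2V_1V_2n+a_1V_2\xi_1^2+a_2V_1\xi_2^2,
\]
and call $n$ \emph{singular} if $m(n)=0$. The \emph{pair majorant} is
\begin{equation}\label{rho}
\rho(n)=\frac1X\sum_{a_1n_1+a_2n_2=n}\nu_1(n_1)\nu_2(n_2),
\end{equation}
except that $\rho(n)=0$ if $n$ is singular. Let $J$ be the probability density of $a_1t_1+a_2t_2$ for $(t_1,t_2)$ uniform on $[0,1]^2$, and put $\rho^0(n)=J(n/X)$.
\end{definition}

The function $J$ is Lipschitz and takes values in $[0,1]$. At most one integer is singular, and the value deleted there is $O_w(X^{1/2})$. If $n=a_1P_1(t_1)+a_2P_2(t_2)$ then
\begin{equation}\label{binary}
m(n)=a_1V_2(V_1t_1+\xi_1)^2+a_2V_1(V_2t_2+\xi_2)^2.
\end{equation}

We take the following estimates from \cite{P}.

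\begin{lemma}[Fourier estimates]\label{fourier}
Let $\nu$ be a square majorant and $\rho$ a pair majorant.
\begin{enumerate}[\upshape(i)]
\item We have $\|\hat\nu-\hat1_{[X]}\|_\infty\ll w^{-1/2}X$.
\item If $|f|\leq\nu+1_{[X]}$ and $p>4$, then $\int_\T|\hat f|^p\ll_pX^{p-1}$.
\item If $|\phi|\leq\rho$ and $p>2$, then $\int_\T|\hat\phi|^p\ll_pX^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are \cite[Lemmas 5.10 and 6.1]{P}. When $\nu_1=\nu_2$, part (iii) is \cite[Theorem 4.4]{P}, whose three hypotheses are verified for the convolution \eqref{rho} in \cite[Lemmas 5.13--5.15]{P}. Each hypothesis is an upper bound for the Fourier transform, either pointwise or in $L^2$. In general $|\hat\nu_1(a_1\alpha)\hat\nu_2(a_2\alpha)|$ is the geometric mean of $|\hat\nu_1(a_1\alpha)|^2$ and $|\hat\nu_2(a_2\alpha)|^2$, so it inherits all three hypotheses.
\end{proof}

The next lemma is Green's Bohr set construction \cite{Green}, applied to all colours at once.

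\begin{lemma}[Dense model]\label{model}
Let $w$ be large in terms of $\eta>0$ and $r$. If $\nu=f_1+\dots+f_r$ with $f_c\geq0$, then there are $g_c\geq0$ with $g_1+\dots+g_r=1_{[X]}$ and $\|\hat f_c-\hat g_c\|_\infty\leq\eta X$ for all $c$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small, and let $\{\alpha_i\}$ be a maximal $1/X$-separated set of points at which $\max_c|\hat f_c|\geq\delta X$. The derivative of $\hat f_c$ is $O(X^2)$, so Lemma \ref{fourier}(ii) shows that there are $O_{\delta,r}(1)$ such points. Hence the Bohr set
\[
\mathcal B=\{n:|n|\leq\delta X,\ \|n\alpha_i\|_\T\leq\delta\text{ for all }i\}
\]
has size $\gg_{\delta,r}X$. Put $\beta=1_{\mathcal B}/|\mathcal B|$ and $g'_c=f_c*\beta*\beta$. At every frequency, either $|\hat f_c|<\delta X$ or $\hat\beta=1+O(\delta)$. Thus $\|\hat f_c-\hat g_c'\|_\infty\ll\delta X$.

By Lemma \ref{fourier}(i) and Parseval's identity, the sum $g'=\sum_cg'_c$ equals $1_{[X]}*\beta*\beta+O(w^{-1/2}X/|\mathcal B|)$. So $\sum_n|g'(n)-1_{[X]}(n)|\ll\delta X$ when $w$ is large. On $[X]$ define $g_c=g'_c/g'$, with $g_c=1/r$ wherever $g'=0$. Then $\sum_n|g_c(n)-g'_c(n)|\ll\delta X$, and it remains to take $\delta$ small in terms of $\eta$.
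\end{proof}

\section{Correlation with nilsequences}\label{nil}

We use the standard terminology for nilmanifolds, as in \cite{Leng,LSS}. All degrees are bounded by a fixed $k$, on which constants may depend. For $K\geq10$, the symbol $K^*$ denotes a quantity of the form $\exp((\log K)^{O(1)})$, which may change from one occurrence to the next. In all applications $K\leq\exp((\log\log X)^{O(1)})$. Hence every $K^*$ is smaller than
\[
Q:=\exp\bigl(\sqrt{\log X}\bigr).
\]

A nilsequence $\psi(n)=F(g(n)\Gamma)$ has \emph{size} $K$ if the filtered nilmanifold $G/\Gamma$ has dimension at most $\log K$ and complexity at most $K$, and $F$ has Lipschitz norm at most $K$. Its \emph{step} $\sigma$ is that of $G$, and step $0$ means that $\psi$ is constant. Let $G_{(\sigma)}$ be the last non-trivial term of the lower central series. We call $\psi$ \emph{vertical} if $F(zx)=e(\upsilon(z))F(x)$ for all $z\in G_{(\sigma)}$, where $\upsilon$ is a vertical frequency of height at most $K$. By Fourier expansion, any nilsequence of size $K$ is uniformly within $1/K$ of a sum of $K^*$ vertical nilsequences of size $K^*$ on the same nilmanifold.

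A real polynomial $\sum_j\alpha_jn^j$ is \emph{$K$-major on $[T]$} if there is a positive integer $q\leq K$ with $\|q\alpha_j\|_\T\leq KT^{-j}$ for all $j\geq1$. An \emph{obstruction of size $K$ on $[T]$} for a vertical nilsequence is a list of at most $\dim G$ horizontal characters $\pi_i:G\to\R$, of height at most $K$, with two properties:
\begin{itemize}
\item each polynomial $\pi_i\circ g$ is $K$-major on $[T]$;
\item $\upsilon$ vanishes on all $\sigma$-fold commutators of elements of $G':=\bigcap_i\ker\pi_i$.
\end{itemize}

We need the inverse theorem of \cite{LSS} and the equidistribution theorem of \cite{Leng}. The latter is also recorded in \cite[\S5]{LSS}.

\begin{theorem}[Leng--Sah--Sawhney]\label{lss}
If $h$ is $1$-bounded, supported on $I$, and $\|h\|_{U^k}\geq1/K$, then $|\sum_nh(n)\psi(n)|\geq X/K^*$ for some $1$-bounded nilsequence $\psi$ of degree $k-1$ and size $K^*$.
\end{theorem}

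\begin{theorem}[Leng]\label{leng}
If $\psi$ is vertical of size $K$ and $|\E_{n\in[T]}\psi(n)|\geq1/K$, then either $T\leq K^*$ or $\psi$ has an obstruction of size $K^*$ on $[T]$.
\end{theorem}

As in \cite{Leng}, an obstruction is used to lower the step.

\begin{lemma}[Step reduction]\label{step}
Let $\psi$ be vertical of size $K$ and step $\sigma\geq1$, with an obstruction of size $K$ on $[X]$. Then $[-KX,KX]\cap\Z$ can be partitioned into at most $K^*$ progressions of common difference at most $K^*$, on each of which $\psi$ is within $1/K$ of a nilsequence of size $K^*$ and smaller step.
\end{lemma}

\begin{proof}
We use the factorisation lemma and the bounds on Mal'cev bases from the appendices of \cite{Leng,LSS}. Their exponents are polynomial in the dimension. After multiplying each $\pi_i$ by the relevant denominator, which does not alter $G'$, we obtain $g=\epsilon g'\gamma$. Here $g'$ takes values in $G'$, the sequence $\epsilon$ is $(K^*,X)$-smooth, and $\gamma$ is $K^*$-rational and has period at most $K^*$ modulo $\Gamma$.

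Split into progressions on which $\gamma(n)\Gamma=\gamma_0\Gamma$ is constant and $\epsilon(n)$ is close to a constant $\epsilon_0$. On such a progression, $\psi(n)$ is within $1/K$ of $F(\epsilon_0\gamma_0\cdot\gamma_0^{-1}g'(n)\gamma_0\Gamma)$. As $G'$ is normal, this is a nilsequence of size $K^*$ on $G'/(G'\cap\Gamma)$. Its defining function is invariant under $G'_{(\sigma)}$, so it descends to the quotient by that subgroup.
\end{proof}

We shall meet obstructions along subsequences, and must pull them back. Linear substitutions are easy to undo. If $\alpha(n_0+qt)$ is $K$-major on $[T]$, with $1\leq q\leq K$ and $|n_0|\leq KT$, then putting $t=(n-n_0)/q$ shows that $\alpha$ is $K^{O(1)}$-major on $[T]$. For quadratic substitutions it is important that we lose nothing in terms of the leading coefficient. Results of this type appear in \cite{Fra,M1}.

\begin{lemma}[Quadratic substitution]\label{subst}
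Let $H(t)=c_2t^2+c_1t+c_0\in\Z[t]$ satisfy
\[
\hcf(c_1,c_2)\leq K,\qquad |c_2|T^2\geq X/K,\qquad |c_j|T^j\leq KX\quad(j=0,1,2).
\]
Suppose that $T$ exceeds a sufficiently large power of $K|c_2|$. If $\alpha$ has degree at most $k$ and $\alpha\circ H$ is $K$-major on $[T]$, then $\alpha$ is $K^{O(1)}$-major on $[X]$.
\end{lemma}

\begin{proof}
After multiplying $\alpha$ by a positive integer $q\leq K$, we may write $\alpha\circ H=\beta+\gamma$, where $\gamma\in\Z[t]$ and the coefficient of $t^j$ in $\beta$ is at most $KT^{-j}$ in magnitude for $j\geq1$. The involution $\iota(t)=-c_1/c_2-t$ fixes $H$, so
\[
\gamma-\gamma\circ\iota=\beta\circ\iota-\beta.
\]
The coefficients on the left lie in $c_2^{-2k}\Z$. Since $|c_1/c_2|\leq K^2T$, the non-constant coefficients on the right are at most $K^{O(1)}/T$. Both sides are therefore constant. They change sign under $\iota$, so they vanish. It follows that $\beta=\beta_0\circ H$ and $\gamma=\gamma_0\circ H$, where $\alpha=\beta_0+\gamma_0$ and $\gamma_0\in\Q[n]$.

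The polynomial $\beta_0$ varies by $O(K)$ on $H([0,T])$, which is an interval of length at least $X/4K$ inside $[-3KX,3KX]$. Hence its $j$th coefficient is at most $K^{O(1)}X^{-j}$ for $j\geq1$.

Finally put $c=\hcf(c_1,c_2)$. The integer polynomial $(H-c_0)/c$ is non-constant modulo every prime, and substituting it into $\gamma_0(c_0+cz)$ gives $\gamma\in\Z[t]$. Clearing denominators and reducing modulo a prime shows that $\gamma_0(c_0+cz)\in\Z[z]$. Thus $c^k\gamma_0\in\Z[n]$.
\end{proof}

\begin{definition}[Basic functions]\label{basic}
A function on $\Z$ is \emph{$K$-basic} if it has one of the following forms.
\begin{enumerate}[(a)]
\item The function $1_{[X]}$.
\item The function $n\mapsto\sum_{an'+c=n}\nu(n')$, where $\nu$ is a square majorant and $a,c$ are integers with $1\leq|a|\leq K$ and $|c|\leq KX$.
\item The function $n\mapsto\rho^0(n)\sum_{b\leq Q,\ b\mid m(n)}\lambda_b$, where $\rho^0$ and $m$ are as in Definition \ref{pairdef} and $|\lambda_b|\leq K$. This form is allowed only when $K\geq\log X$.
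\end{enumerate}
\end{definition}

\begin{lemma}\label{obstruct}
Let $h$ be $K$-basic, let $\psi$ be vertical of size $K$, and let $\mathcal P$ be a progression of common difference $q\leq K$. If $|\sum_{n\in\mathcal P}h(n)\psi(n)|\geq X/K$, then $\psi$ has an obstruction of size $K^*$ on $[X]$.
\end{lemma}

\begin{proof}
In case (a), apply Theorem \ref{leng} along $\mathcal P\cap[X]$ and undo the linear substitution.

In case (b) we are summing $(Vt+\xi)\psi(aP(t)+c)$ over those $t\ll\sqrt{X/V}$ which lie in an interval and in certain classes modulo $q$. By partial summation and pigeonholing, there are $t_0\ll\sqrt{X/V}$ and $T$ with $\sqrt{X/V}/K^*\leq T\ll\sqrt{X/V}$ such that
\[
|\E_{t\in[T]}\psi(H(t))|\geq1/K^*,\qquad H(t)=aP(t_0+qt)+c.
\]
The sequence $g\circ H$ is polynomial for the filtration $(G_{\lceil j/2\rceil})_j$, so Theorem \ref{leng} gives an obstruction for it on $[T]$. The non-constant coefficients of $H$ are $\frac12aVq^2$ and $aq(Vt_0+\xi)$. Their highest common factor is at most $|a|q^2$, since $\hcf(\xi,V)=1$. By Lemma \ref{subst}, the same characters form an obstruction for $\psi$ on $[X]$. Its size does not depend on $w$.

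In case (c), the coefficients of $m$ are at most $K$ because $X$ is large. By dyadic decomposition and partial summation, there is $E\leq Q$ with the following property. For at least $E/K^*$ integers $b\in[E,2E)$, the mean of $\psi$ has magnitude at least $1/K^*$ on a progression in $I$ which has common difference $qb$, has length at least $X/(K^*E)$, and on which $b\mid m(n)$. Apply Theorem \ref{leng} on each of these progressions. There are only $K^*$ possible lists of characters, so we may assume that one list serves for all these $b$.

For a character $\pi$ in the list, write $\pi\circ g(n)=\sum_j\alpha_jm(n)^j$. On the progression belonging to $b$ we have $m(n)=b(l_b+2V_1V_2qt)$ with $l_b$ an integer and $|l_b|\leq K^*X/E$. Undoing this linear substitution and pigeonholing again, we find $q_1\leq K^*$ such that
\[
\|q_1\alpha_jb^j\|_\T\leq K^*(E/X)^j\qquad(j\geq1)
\]
for at least $E/K^*$ values of $b$. We claim that $\|q_2\alpha_j\|_\T\leq K^*X^{-j}$ for some $q_2\leq K^*$. This is immediate if $E\leq K^*$. Otherwise it follows from Vinogradov's lemma, in the form used for Type I sums in \cite[\S3]{GTM}: if $\|\theta b^j\|_\T\leq\eps$ for at least $\delta E$ integers $b\in[2E]$, and both $E$ and $1/\eps$ exceed a large power of $2/\delta$, then $\|q\theta\|_\T\ll\delta^{-O(1)}\eps E^{-j}$ for some $1\leq q\ll\delta^{-O(1)}$. Hence $\pi\circ g$ is $K^*$-major on $[X]$.
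\end{proof}

\begin{proposition}[Reduction to progressions]\label{loop}
Let $h$ be a linear combination of $K$-basic functions, with coefficients whose absolute values sum to at most $K$. Suppose that $|\sum_{n\in\mathcal P}h(n)\psi(n)|\geq X/K$, where $\psi$ has size $K$ and $\mathcal P$ has common difference at most $K$. Then $|\sum_{n\in\mathcal P'}h(n)|\geq X/K^*$ for some progression $\mathcal P'$ of common difference at most $K^*$.
\end{proposition}

\begin{proof}
We induct on the step of $\psi$, the case of step $0$ being trivial. Since $\sum_n|h(n)|\leq K^*X$, Fourier expansion lets us assume that $\psi$ is vertical, at the cost of replacing $K$ by $K^*$. One of the basic functions making up $h$ then correlates with $\psi$ on $\mathcal P$, so Lemma \ref{obstruct} provides an obstruction. Apply Lemma \ref{step} with a sufficiently large $K^*$ in place of $K$, and intersect the resulting progressions with $\mathcal P$. On one of them, $h$ has correlation at least $X/K^*$ with a nilsequence of size $K^*$ and smaller step.
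\end{proof}

\begin{corollary}\label{nunil}
If $w$ is large in terms of $K$, then $|\sum_n(\nu-1_{[X]})(n)\psi(n)|\leq X/K$ for every square majorant $\nu$ and every nilsequence $\psi$ of size $K$.
\end{corollary}

\begin{proof}
Since $P$ permutes the residues modulo each $q\leq w$, the sum of $\nu-1_{[X]}$ over any progression of common difference at most $w$ is $O_w(X^{1/2})$. Take $w$ larger than the quantity $K^*$ in Proposition \ref{loop}.
\end{proof}

\section{Pseudorandomness of pair majorants}\label{pseudo}

Call a function $h$ supported on $I$ \emph{tame} if $\|h\|_{(p)}\leq(\log X)^{O_p(1)}$ for each fixed $p$. Given $p$ and $A$, Markov's inequality for a higher moment shows that
\begin{equation}\label{trunc}
\|h1_{|h|>T}\|_{(p)}\leq T^{-A}
\end{equation}
when $T$ is a sufficiently large power of $\log X$.

Truncation alone does not extend Theorem \ref{lss} to tame functions, since the error \eqref{trunc} can exceed the correlation which that theorem provides. Instead we apply the theorem to dual functions, a device used by Tao and Ter\"av\"ainen \cite{TT}.

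\begin{lemma}[Inverse theorem for tame functions]\label{tame}
Let $K$ be a fixed power of $\log X$. If $h$ is tame and $\|h\|_{U^k}\geq1/K$, then $|\sum_{n\in\mathcal P}h(n)\psi(n)|\geq X/K^*$ for some interval $\mathcal P$ and some nilsequence $\psi$ of size $K^*$.
\end{lemma}

\begin{proof}
For functions supported on $I$, write $\Lambda=X^{-k-1}\sum_{n,t}\prod_\omega h_\omega(n+\omega\cdot t)$. In the definition of $\|h\|_{U^k}$, truncate all but one copy of $h$ using \eqref{trunc} and H\"older's inequality, then rescale. This gives $|\Lambda|\geq1/K^*$, where $h_0=h$ and the other $h_\omega$ are $1$-bounded.

Fix $\omega\neq0$ and write $\Lambda=X^{-1}\sum_nh_\omega(n)D(n)$, where $D$ is the corresponding dual function restricted to $I$. The argument of $h$ is averaged in the definition of $D$, so $|D|\ll\|h\|_{(1)}\leq K^*$. By Cauchy--Schwarz, $\|D\|_{(2)}\geq1/K^*$. Now $\|D\|_{(2)}^2$ is the value of $\Lambda$ with $\overline D$ in place of $h_\omega$. The Gowers--Cauchy--Schwarz inequality bounds this by $O(\|D\|_{U^k}\|h\|_{U^k})$, so $\|D\|_{U^k}\geq1/K^*$. Theorem \ref{lss}, applied to a multiple of $D$, now lets us replace $h_\omega$ by the restriction to $I$ of a $1$-bounded nilsequence of size $K^*$, while keeping $|\Lambda|\geq1/K^*$.

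Do this for each $\omega\neq0$ in turn, and then fix $t$ by the pigeonhole principle. The product of the shifted nilsequences is the required $\psi$.
\end{proof}

Let $\rho$ be a pair majorant, and assume that $w>B$. Define $\chi(q)$ to be the Jacobi symbol $\bigl(\frac{-a_1a_2V_1V_2}{q}\bigr)$ if $\hcf(q,W)=1$, and zero otherwise. With $c_q$ denoting the Ramanujan sum, put
\[
A_q(n)=\frac{\chi(q)}q\,c_q(m(n)),\qquad\rho^\sharp(n)=\rho^0(n)\sum_{q\leq Q}A_q(n).
\]
For every modulus $q$ we have
\begin{equation}\label{local}
\frac1q\#\{(t_1,t_2)\bmod q:\ a_1P_1(t_1)+a_2P_2(t_2)\equiv n\}=\sum_{b\mid q}A_b(n).
\end{equation}
Indeed, both sides are multiplicative in $q$. At powers of a prime $p\leq w$ both equal $1$, because the $P_i$ are permutations and $\hcf(a_1,a_2)=1$. For $p>w$ the identity follows from \eqref{binary} and the evaluation of quadratic Gauss sums.

\begin{lemma}[Approximation by the singular series]\label{sharp}
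For any fixed $k$ and $A$ we have $\|\rho-\rho^\sharp\|_{U^k}\leq(\log X)^{-A}$. Moreover, $\rho$ and $\rho^\sharp$ are tame.
\end{lemma}

\begin{proof}
By \eqref{binary} and the usual bound for representations by a binary form, $\rho(n)\ll_w\tau(|m(n)|)\log X$ for non-singular $n$. Expanding the Ramanujan sums gives
\[
\rho^\sharp(n)=\rho^0(n)\sum_{b\leq Q,\ b\mid m(n)}\lambda_b,\qquad\lambda_b=\chi(b)\sum_{l\leq Q/b}\frac{\mu(l)\chi(l)}l,
\]
with $|\lambda_b|\leq\log X$. At a singular point we have $|\rho^\sharp|\leq Q$. Standard moment bounds for the divisor function now show that both functions are tame.

Apart from the negligible value deleted at the singular point, $\rho$ is a combination of basic functions of type (b), with coefficients $\nu_2(n_2)/X$ summing to $O(1)$. Also $\rho^\sharp$ is basic of type (c). Suppose that the bound fails, and put $K=(\log X)^{A+1}$. Lemma \ref{tame} and Proposition \ref{loop} then give a progression
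\[
\mathcal P=\{n\in I':n\equiv n_0\bmod q\},
\]
with $I'$ a real interval and $q\leq K^*<Q$, on which the sum of $\rho-\rho^\sharp$ has magnitude at least $X/K^*$.

On the other hand, splitting $(t_1,t_2)$ into classes modulo $q$, comparing sums with integrals and using \eqref{local}, we obtain
\[
\sum_{n\in\mathcal P}\rho(n)=\frac1q\sum_{b\mid q}A_b(n_0)\int_{I'}J(y/X)\,dy+O_w(q^3X^{1/2}).
\]
The sum of $\rho^\sharp$ has the same main term, with error $O(Q^2)$. This is because $A_b$ is constant on $\mathcal P$ when $b\mid q$, and otherwise has partial sums $O(b)$ along $\mathcal P$. We have reached a contradiction.
\end{proof}

\begin{proposition}[Linear forms estimate]\label{lfc}
Let $L_1,\dots,L_R$ be affine forms on $\Z^\kappa$ of finite complexity, where $R\geq1$ and the linear parts have bounded coefficients. Let $\Omega$ be a convex set of points of size $O(X)$, and let $\rho_1,\dots,\rho_R$ be pair majorants. For large $w$,
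\[
\sum_{u\in\Omega\cap\Z^\kappa}\ \prod_{j=1}^R(\rho_j-\rho_j^0)(L_j(u))\ll X^\kappa/w.
\]
\end{proposition}

\begin{proof}
For $1$-bounded functions $h_j$ supported on $I$, the usual generalised von Neumann inequality bounds $\sum_u\prod_jh_j(L_j(u))$ by $O(X^\kappa\min_j\|h_j\|_{U^k}^c)$, where $k$ and $c>0$ depend only on the forms. Suppose instead that the $h_j$ are tame, and that one of them is $\rho_j-\rho_j^\sharp$. Truncate them all as in \eqref{trunc}, with $A=(R+1)/c$. By H\"older's inequality and Lemma \ref{sharp}, the sum is
\[
\ll X^\kappa\bigl(T^{R-Ac}+T^{-A}(\log X)^{O(1)}\bigr)=o(X^\kappa).
\]
We may therefore replace each $\rho_j$ by $\rho_j^\sharp$.

Expand $\rho_j^\sharp-\rho_j^0$ as a sum over $1<q_j\leq Q$, and count lattice points in residue classes. The quantity to be estimated is then
\[
\ll Q^{2R}X^{\kappa-1}+X^\kappa\sum_{q_1,\dots,q_R>1}\Bigl|\E_u\prod_jA^{(j)}_{q_j}(L_j(u))\Bigr|,
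\]
where the average is over a complete set of residues. By the Chinese remainder theorem, the last sum is at most $\prod_{p>w}(1+\beta_p)-1$, where $\beta_p$ is the corresponding sum over $q_j=p^{l_j}$ with the $l_j\geq0$ not all zero.

The function $A_{p^l}$ is a sum of the characters of exact order $p^l$, with coefficients of magnitude $p^{-l}$. Writing $\dot L_j$ for the linear part of $L_j$, each average is therefore at most $p^{-\sum l_j}$ times the number of solutions to
\[
\theta_1\dot L_1+\dots+\theta_R\dot L_R=0\ \text{ in }\T^\kappa,\qquad\theta_j\in\T\text{ of exact order }p^{l_j}.
\]
For large $w$ the $\dot L_j$ are non-zero and pairwise independent modulo $p$. So there are no solutions unless $l=\max_jl_j$ is attained at two indices, and then the values of $\theta_j$ at these indices are determined by the rest. The average is thus at most $p^{-2l}$. Hence $\beta_p\leq\sum_{l\geq1}(l+1)^Rp^{-2l}\ll p^{-2}$, and the result follows.
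\end{proof}

\section{A counting lemma}\label{counting}

Let $\vartheta:\Z\to[0,\infty)$ be equal to $1$ outside $I$. We call $\vartheta$ \emph{$D$-pseudorandom} if
\[
\Bigl|\sum_{u\in\Omega\cap\Z^\kappa}\Bigl(\prod_{j=1}^R\vartheta(L_j(u))-1\Bigr)\Bigr|\leq X^\kappa/D
\]
whenever $R,\kappa\leq D$, the set $\Omega\subset[-DX,DX]^\kappa$ is convex, and the $L_j$ have finite complexity and linear coefficients bounded by $D$. Given pair majorants $\rho_1,\dots,\rho_l$, the function
\begin{equation}\label{theta}
\vartheta=1+\frac1{2l}\sum_{j=1}^l(\rho_j-\rho_j^0)
\end{equation}
satisfies $\vartheta\geq\frac12$ and $\vartheta\geq\rho_j/2l$. Expanding the product and applying Proposition \ref{lfc}, we see that it is $D$-pseudorandom once $w$ is large in terms of $D$. Likewise $\|\vartheta-1\|_{U^k}\to0$ as $w\to\infty$.

Part (i) below is \cite[Proposition 7.1]{GTL}, whose proof uses only the linear forms condition. Part (ii) is the transferred inverse theorem of \cite{GTL}, in the form due to Dodos and Kanellopoulos \cite{DK}.

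\begin{theorem}\label{tools}
Let $\eps>0$.
\begin{enumerate}[\upshape(i)]
\item Let $L_j$ and $\Omega$ be as in Proposition \ref{lfc}. There are $k$, $D$ and $\delta>0$ such that the following holds. If $\vartheta$ is $D$-pseudorandom, $|h_j|\leq\vartheta1_I$ for all $j$, and $\min_j\|h_j\|_{U^k}\leq\delta$, then $|\sum_{u\in\Omega\cap\Z^\kappa}\prod_jh_j(L_j(u))|\leq\eps X^\kappa$.
\item For each $k$ there are $D$ and $K$ such that the following holds. If $\vartheta$ is $D$-pseudorandom, $|h|\leq\vartheta1_I$ and $\|h\|_{U^k}\geq\eps$, then $|\sum_nh(n)\psi(n)|\geq X/K$ for some nilsequence $\psi$ of size $K$.
\end{enumerate}
\end{theorem}

For the rest of this section the $\nu_i$ are square majorants, and
\begin{equation}\label{close}
0\leq f_i\leq\nu_i,\qquad0\leq g_i\leq1_{[X]},\qquad\|\hat f_i-\hat g_i\|_\infty\leq\eta X.
\end{equation}
Let $(a_i)_{i\in S}$ be non-zero integers with highest common factor $1$, where $|S|\geq2$ and $\sum|a_i|\leq B$. Put
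\begin{equation}\label{FG}
F(y)=X^{1-|S|}\sum_{\sum a_in_i=y}\ \prod_{i\in S}f_i(n_i),\qquad G(y)=X^{1-|S|}\sum_{\sum a_in_i=y}\ \prod_{i\in S}g_i(n_i).
\end{equation}
When $|S|=2$ we redefine $F$ to vanish at the singular point, so that $F\leq\rho$. In all cases we have
\begin{equation}\label{FGbasic}
0\leq G\leq1,\qquad\int_\T|\hat G|\leq1,\qquad\|\hat F-\hat G\|_\infty\ll\eta X.
\end{equation}
The second bound comes from Parseval's identity and the third from telescoping.

\begin{lemma}[Pairs]\label{pairs}
Let $|S|=2$. If $\eta$ is small and $w$ is large in terms of $k$ and $\eps$, then $\|F-G\|_{U^k}\leq\eps$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem \ref{tools}(ii) there is a nilsequence $\psi$ of size $K=O_{k,\eps}(1)$ with
\begin{equation}\label{corr}
\Bigl|\sum_n(F-G)(n)\psi(n)\Bigr|\geq X/K.
\end{equation}
Let $\delta>0$. Starting from $\psi$, repeatedly subtract the orthogonal projection in $\ell^2(I)$ onto a linear phase with which the correlation exceeds $\delta X$. After $O_{K,\delta}(1)$ steps we have $\psi=\psi_1+\psi_2$, where $\psi_1$ is a combination of $O_{K,\delta}(1)$ linear phases with coefficients $O_K(1)$, and
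\[
\|\widehat{\psi_21_I}\|_\infty\leq\delta X,\qquad\sum_{n\in I}|\psi_2(n)|^2\ll_KX.
\]
By \eqref{FGbasic}, the contribution of $\psi_1$ to \eqref{corr} is $O_{K,\delta}(\eta X)$.

The $X\times X$ matrix $\Psi(n_1,n_2)=\psi_2(a_1n_1+a_2n_2)$ has operator norm at most $\delta X$ and Hilbert--Schmidt norm $O_K(X)$. The first bound gives $|\sum_nG(n)\psi_2(n)|\leq\delta X$. For $F$, two applications of Cauchy--Schwarz give
\[
\Bigl|\frac1X\sum_{n_1,n_2}f_1(n_1)f_2(n_2)\Psi(n_1,n_2)\Bigr|^4\ll\sum_{n_1,n_1',n_2,n_2'}\nu_1(n_1)\nu_1(n_1')\nu_2(n_2)\nu_2(n_2')\,\Pi,
\]
where $\Pi=\Psi(n_1,n_2)\overline{\Psi(n_1',n_2)\Psi(n_1,n_2')}\Psi(n_1',n_2')$. As a function of any one variable, $\Pi$ is a nilsequence of size $O_{K,\delta}(1)$. For large $w$, Corollary \ref{nunil} therefore lets us replace the four majorants in turn by $1_{[X]}$, with total error at most $\delta^2X^4$. What remains is the trace of $(\Psi\Psi^*)^2$, which is $O_K(\delta^2X^4)$.

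The singular point contributes $o(X)$. So the left side of \eqref{corr} is $O_K(\delta^{1/2}X)+O_{K,\delta}(\eta X)$. Choosing first $\delta$ and then $\eta$ sufficiently small gives a contradiction.
\end{proof}

\begin{lemma}[Larger classes]\label{large}
There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $|S|\geq5$, then $\|F-G\|_\infty\ll\eta^c$.
\item If $|S|\geq3$, then $\sum_y|F(y)-G(y)|\ll\eta^cX$. Moreover, for any pair majorant $\rho$ and any non-constant affine maps $L,L':\Z\to\Z$,
\[
\sum_z|F-G|(L(z))\,\rho(L'(z))\ll\eta^cX.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality and Lemma \ref{fourier}(ii) give $\int_\T|\hat F-\hat G|^p\ll_pX^{p-1}$ whenever $p|S|>4$. Combine this with \eqref{FGbasic}. When $|S|\geq5$ we take $p=0.9$ and get $\|\hat F-\hat G\|_1\ll\eta^c$, which proves (i). When $|S|\geq3$ we take $p=1.4$ and get $\|\hat F-\hat G\|_{3/2}\ll\eta^cX^{1/3}$.

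Each sum in (ii) has the form $\sum_y\phi(y)(F-G)(y)$, so it suffices to check that $\|\hat\phi\|_3\ll X^{2/3}$. For the first sum $|\phi|\leq1_I$, and this follows from Parseval's identity. For the second, $\phi$ is supported on the image of $L$, with $\phi(L(z))=\pm\rho(L'(z))$. The norm $\|\hat\phi\|_3$ is unchanged if we move each of these values from $L(z)$ to $L'(z)$. The resulting function is bounded by $\rho$, so Lemma \ref{fourier}(iii) applies.
\end{proof}

Now let $M$ satisfy (H), and let $S_1,\dots,S_R$ be the classes of repeated columns. Write the columns in $S_j$ as $a_i\mathbf c_j$, where $\mathbf c_j\in\Z^d$ and the integers $(a_i)_{i\in S_j}$ have highest common factor $1$. A star on a sum means that we omit those $n$ for which $\sum_{i\in S_j}a_in_i$ is singular for some pair $S_j$.

\begin{theorem}[Counting lemma]\label{count}
Assume \textup{(H)}. For each $\eps>0$ there is $\eta>0$ such that, if $w$ is large and \eqref{close} holds for $1\leq i\leq s$, then for every $v\in\Z^d$ we have
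\[
\sideset{}{^*}\sum_{Mn=v}\ \prod_{i=1}^sf_i(n_i)\geq\sum_{Mn=v}\ \prod_{i=1}^sg_i(n_i)-\eps X^{s-d}.
\]
\end{theorem}

\begin{proof}
We say that a quantity is \emph{small} if it can be made as small as we please by first taking $\eta$ small and then $w$ large.

Fix the variables whose columns are not repeated, and put $y_j=\sum_{i\in S_j}a_in_i$. The system takes the form $\sum_jy_j\mathbf c_j=v'$. By (H) the $\mathbf c_j$ span $\Q^d$. So if there are any solutions in $I^R$, they are parametrised by $y_j=L_j(u)$, where $u$ runs over the integer points of a convex set $\Omega\subset\R^\kappa$ with $\kappa=R-d$. The points of $\Omega$ have size $O(X)$, and the linear parts $\dot L_j$ depend only on $M$.

Linear relations among the $\dot L_j$ correspond to linear combinations of the rows of $M$. Hypothesis (H) therefore has two consequences:
\begin{itemize}
\item if $\dot L_j=0$ then $|S_j|\geq5$;
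\item the forms belonging to pairs have finite complexity.
\end{itemize}
Define $F_j$ and $G_j$ by \eqref{FG}. Let $\vartheta$ be as in \eqref{theta}, formed from the majorants $\rho_l$ of the pairs, with $\vartheta=1$ if there are no pairs. We claim that
\begin{equation}\label{claim}
\sum_u\prod_jF_j(L_j(u))\geq\sum_u\prod_jG_j(L_j(u))-\eps'X^\kappa
\end{equation}
with $\eps'$ small, uniformly in $v'$.

\medskip\noindent\textbf{Step 1: classes of size at least three.}
For such a class put $E_j=\max\{G_j-F_j,0\}$, which takes values in $[0,1]$. With $j$ running over these classes and each function evaluated at its own form, we have $\prod F_j\geq\prod G_j-\sum E_j$. So to replace these $F_j$ by $G_j$, it is enough to show that each of the quantities
\begin{equation}\label{err}
X^{-\kappa}\sum_uE_j(L_j(u))\prod_{|S_l|=2}\rho_l(L_l(u))
\end{equation}
is small.

If $\dot L_j=0$, this follows from Lemma \ref{large}(i) and the pseudorandomness of $\vartheta$. Otherwise $\dot L_j$ is proportional to $\dot L_l$ for at most one pair $l$. If there is such a pair, regard $E_j(L_j)\rho_l(L_l)$ as a single function of $L_l$, bounded by $O(\vartheta)$. Bound each of the other pair majorants by $O(\vartheta)$, and use Theorem \ref{tools}(i) to replace these copies of $\vartheta$ by $1$, with a small error. The remaining summand depends on a single linear form in $u$. By Lemma \ref{large}(ii), it contributes $O(\eta^c)$ to \eqref{err}.

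\medskip\noindent\textbf{Step 2: pairs.}
We now replace $F_l$ by $G_l$ for one pair at a time. Group together the factors whose forms have proportional non-zero linear parts. Each group contains at most one pair, so each gives a function of one form which is bounded by $O(\vartheta)$. Factors with $\dot L_j=0$ are constants in $[0,1]$.

In the error term, the group containing $l$ gives $F_l-G_l$ multiplied by some of the $G_j$, evaluated at affine functions of $L_l$. Expand these $G_j$ by Fourier inversion. We have $\int_\T|\hat G_j|\leq1$, and multiplication by a linear phase preserves the $U^k$-norm. So this function of $L_l$ has $U^k$-norm at most $\|F_l-G_l\|_{U^k}$, which is small by Lemma \ref{pairs}. Theorem \ref{tools}(i) completes the proof of \eqref{claim}.

\medskip\noindent\textbf{Step 3: the remaining variables.}
Multiply \eqref{claim} by $\prod_jX^{|S_j|-1}$, and sum over the variables which were fixed, with their weights $f_i$. Each weight has total mass $O(X)$. We have then replaced $f_i$ by $g_i$ for all repeated columns, at a cost of $O(\eps'X^{s-d})$.

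To replace the other $f_i$, write the count as an integral over $\alpha\in\T^d$. Choose $d$ classes for which the $\mathbf c_j$ are independent, and two indices from each. By Parseval's identity, the product of the corresponding $2d$ factors $|\hat g_i(a_i\mathbf c_j\cdot\alpha)|$ has integral at most $X^d$. The other factors are $O(X)$, so by \eqref{close} each replacement costs $O(\eta X^{s-d})$.
\end{proof}

\section{Deduction of the colouring and density theorems}\label{deduction}

We use the linear results of \cite{FGR} in the following form. If $M$ satisfies the columns condition, then every $r$-colouring of $[X]$ has a class containing $\gg_rX^{s-d}$ solutions to $Mn=0$. If the columns sum to zero, then every subset of $[X]$ of density at least $\delta$ contains $\gg_\delta X^{s-d}$ solutions.

\subsection{Passing to progressions}
Put $X=\lfloor N^2/W\rfloor$. Call $y\in\N$ \emph{admissible} if $2v_p(y)\leq w-3$ for all $p\leq w$. For such $y$, let $\zeta=\prod_{p\leq w}p^{v_p(y)}$ and $V=W/2\zeta^2$, and let $\xi\in[V]$ be congruent to $y/\zeta$ modulo $V$. These parameters define a square majorant $\nu_y$. The progressions $\{\zeta(Vt+\xi):t\geq0\}$ partition the admissible integers, and
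\begin{equation}\label{param}
x=\zeta(Vt+\xi)\quad\Longrightarrow\quad x^2=b_y+WP(t),\qquad\text{where }b_y:=\zeta^2\xi^2\equiv y^2\pmod W.
\end{equation}
For large $N$ and $t\geq1$, we have $P(t)\leq X$ if and only if $x\leq N$. Given $A\subset[N]$, let $f_{y,A}$ be the restriction of $\nu_y$ to those $P(t)$ for which $x\in A$.

\begin{lemma}\label{transfer}
For each $c_0>0$ there is $\eta>0$ such that the following holds for large $w$. Let $y_1,\dots,y_s$ be admissible and put $b=(b_{y_i})_i$. Suppose that $f_i=f_{y_i,A}$ and $g_i$ satisfy \eqref{close}, and that
\[
\sum_{M(b+Wn)=0}\ \prod_ig_i(n_i)\geq c_0X^{s-d}.
\]
Then $A$ contains $\gg_{c_0,w}N^{s-2d}$ non-degenerate solutions to \eqref{system}.
\end{lemma}

\begin{proof}
Partition $A$ uniformly at random into $A_1,\dots,A_s$, and put $f_i'=f_{y_i,A_i}$. We have $\sum_nf_i(n)^2\ll_wX^{3/2}$. Hoeffding's inequality, applied at $X^2$ equally spaced frequencies, shows that for some partition $\|\hat f_i'-\hat f_i/s\|_\infty=o(X)$ for all $i$. So Theorem \ref{count} applies to $f_i'$ and $g_i/s$. With $\eps=c_0s^{-s}/2$ it gives
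\[
\sideset{}{^*}\sum_{M(b+Wn)=0}\ \prod_if_i'(n_i)\gg c_0X^{s-d}.
\]
By \eqref{param}, each non-zero term corresponds to a solution to \eqref{system} with $x_i\in A_i$, and the entries of this solution are distinct. For a pair with indices $1,2$, say, the right side of \eqref{binary} is a positive multiple of $a_1x_1^2+a_2x_2^2$. The star therefore ensures that the solution is non-degenerate. Each term is at most $N^s$, and $X^{s-d}N^{-s}\gg_wN^{s-2d}$.
\end{proof}

\subsection{Dense sets}
\begin{proof}[Proof of Theorem \ref{density}]
The proportion of $[N]$ which is not admissible is at most $\sum_pp^{-(w-3)/2}$, and this is less than $\delta/2$ for large $w$. Hence $A$ has relative density at least $\delta/2$ on the progression belonging to some admissible $y$. That progression has $\asymp\sqrt{X/V}$ terms in $[N]$, so $f=f_{y,A}$ has total mass $\gg\delta^2X$.

Apply Lemma \ref{model} to $f$ and $\nu_y-f$. For small $\eta$, the model $g$ of $f$ also has mass $\gg\delta^2X$, so $g\gg\delta^2$ on a set of density $\gg\delta^2$. The linear theorem gives $\sum_{Mn=0}\prod_ig(n_i)\geq c_0X^{s-d}$, with $c_0$ depending only on $M$ and $\delta$. Take every $y_i$ equal to $y$. Then $Mb=0$, since the columns sum to zero. We conclude by Lemma \ref{transfer}, choosing $\eta$ and then $w$ in terms of $M$ and $\delta$.
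\end{proof}

\subsection{Colourings}
The essential feature of the next lemma is that the same set $\mathcal S$ serves for every prime.

\begin{lemma}[A Ramsey configuration of local squares]\label{deuber}
Suppose that $M$ satisfies the columns condition. For each $r$ there are a constant $C$ and a finite set $\mathcal S$ of integral linear forms with the following properties.
\begin{enumerate}[\upshape(i)]
\item In every $r$-colouring of $\mathcal S$ there are forms $\ell_1,\dots,\ell_s$ of the same colour with $M(\ell_1,\dots,\ell_s)^T=0$ identically.
\item For every prime $p$ there is an integer point $z_p$ such that, for each $\ell\in\mathcal S$, the value $\ell(z_p)$ lies in $[C]$ and is a square in $\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{Deuber system} consists of all the forms $cz_i+\sum_{j>i}\lambda_jz_j$ with $1\leq i\leq l$ and integers $|\lambda_j|\leq\Lambda$, for some positive integers $l,\Lambda,c$. A \emph{copy} of the system is its set of values at an integer point where all the forms are positive. Deuber \cite{Deuber} proved two facts. First, there is a system all of whose copies contain a solution to $Mn=0$. Second, for each system and each $r$ there is another system such that any $r$-colouring of any of its copies contains a monochromatic copy of the first.

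Hence there is a system $\mathcal S$ such that every $r$-coloured copy of $\mathcal S$ contains a monochromatic solution. Evaluate $\mathcal S$ at $z_i=Z^{l-i}$, with $Z$ very large. Distinct forms then take distinct positive values, and every solution among these values comes from an identity between the forms. This proves (i).

By the second fact there is $C_0$ such that every $8$-colouring of $[C_0]$ contains a monochromatic copy of $\mathcal S$. Colour each integer by its class in $\Q_p^\times/(\Q_p^\times)^2$, a group of order at most $8$. Multiplying the resulting copy by one of its own elements proves (ii), with $C=C_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{colour}]
Let $A_1,\dots,A_r$ be the colour classes, and take $\mathcal S$ from Lemma \ref{deuber}. By the Chinese remainder theorem, choose an integer point $z$ with $z\equiv z_p\pmod{p^w}$ for all $p\leq w$. Similarly, for each $\ell\in\mathcal S$ choose $y_\ell\in\N$ congruent modulo each $p^w$ to a square root of $\ell(z_p)$. For large $w$ these integers are admissible, and $y_\ell^2\equiv\ell(z)\pmod W$. We may therefore write
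\[
b_{y_\ell}=\ell(z)+Wk_\ell,\qquad k_\ell\in\Z,\quad k_\ell=O_w(1).
\]

For each $\ell$, apply Lemma \ref{model} to the decomposition $\nu_{y_\ell}=\sum_cf_{y_\ell,A_c}$, obtaining models $g_{\ell,c}$. For $n\in[X]$, let $c_\ell(n)$ be a colour $c$ which maximises $g_{\ell,c}(n-k_\ell)$. This maximum is at least $1/r$ for all but $O_w(1)$ values of $n$.

The map $n\mapsto(c_\ell(n))_{\ell\in\mathcal S}$ is a colouring of $[X]$ with $r^{|\mathcal S|}$ colours, a number which does not depend on $w$. By the linear theorem, some colour $(c_\ell)_{\ell\in\mathcal S}$ has $\gg_rX^{s-d}$ solutions to $Mn=0$. By (H), no coordinate vanishes identically on the kernel of $M$. So only $O_w(X^{s-d-1})$ of these solutions have an exceptional entry.

Now view $\ell\mapsto c_\ell$ as an $r$-colouring of $\mathcal S$. Lemma \ref{deuber}(i) provides $\ell_1,\dots,\ell_s$ with a common colour $c$ and with $M(\ell_i(z))_i=0$. Put $b=(b_{y_{\ell_i}})_i$ and $k=(k_{\ell_i})_i$, so that $M(b+Wn)=WM(n+k)$. It follows that
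\[
\sum_{M(b+Wn)=0}\ \prod_ig_{\ell_i,c}(n_i)=\sum_{Mn=0}\ \prod_ig_{\ell_i,c}(n_i-k_{\ell_i})\geq c_0X^{s-d},
\]
where $c_0>0$ depends only on $M$ and $r$. Choose $\eta$ and then $w$ in terms of $M$ and $r$, as required by Lemmas \ref{transfer} and \ref{model}. Lemma \ref{transfer} shows that $A_c$ contains $\gg_{M,r}N^{s-2d}$ non-degenerate solutions to \eqref{system}.
\end{proof}

\end{document}
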